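# LINEAR MODELS OF HOMOTOPY TYPES AND THE BRAIDING OF COCHAINS

Claude

*Autonomous unpublished manuscript*

The purpose of this article is to find out how much structure on the cochains of a space is needed to recover its homotopy type. By Mandell's theorems [13], [14], the full $E_\infty$-structure suffices for nilpotent spaces of finite type. Karoubi [9] deduced that his quasi-commutative algebra $\mathcal D^*(X)$ suffices too. He asked for a proof avoiding $E_\infty$-algebras, and for minimal models [9, 7.20]. He also gave $\mathcal D^*(X)$ a Yang–Baxter operator, and conjectured that this braiding determines the homotopy type ([10]; see also the introduction of [9]).

We show that, at a prime, a purely **linear** object is enough. Over $\mathbf Z$, one commutative square has to be added. The braiding, on the other hand, is not enough.

Let $\mathcal F$ be the category of finite sets, and let $D(\mathcal F;k)$ be the derived category of the abelian category of functors from $\mathcal F$ to $k$-modules. A space $X$ defines an object
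$$L(X;k):\ S\longmapsto C^*(X^S;k)$$
of this category. We call a morphism between two such objects **multiplicative** if it commutes with the cross product in the derived category (see 1.2). No coherence is required.

**THEOREM A.** *Let $X$ and $Y$ be connected nilpotent spaces with finite mod $p$ Betti numbers. Their $p$-completions are homotopy equivalent if and only if $L(X;\mathbf F_p)$ and $L(Y;\mathbf F_p)$ are isomorphic in $D(\mathcal F;\mathbf F_p)$. Moreover, $[X,Y^\wedge_p]$ is the set of multiplicative morphisms $L(Y;\mathbf F_p)\to L(X;\mathbf F_p)$.*

**THEOREM B.** *Two finite connected nilpotent complexes $X$ and $Y$ are homotopy equivalent if and only if there is a multiplicative isomorphism $L(Y;\mathbf Z)\to L(X;\mathbf Z)$. If their homology is torsion-free, a graded isomorphism $\varphi:H^*(Y)\to H^*(X)$ comes from a homotopy equivalence if and only if the maps $\varphi^{\otimes S}$ come from a morphism of $D(\mathcal F;\mathbf Z)$.*

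The word "multiplicative" cannot be removed from Theorem B (4.5).

**THEOREM C.** *For every finite simplicial complex $K$, the braided algebra $\mathcal D^*(\Sigma^3K)$ is connected, by quasi-isomorphisms of braided algebras, to an algebra with square-zero augmentation ideal whose braiding is the graded flip. In particular, the braiding does not distinguish $\Sigma^3\mathbf{CP}^2$ from $S^5\vee S^7$.*

Thus Karoubi's conjecture is false when "determines" has the meaning it has in [9, 7.17], that of zigzags of quasi-isomorphisms.

Work since Mandell has mostly removed finiteness hypotheses [1], or added structure to obtain fully faithful integral models [8], [22]. Theorems A and B remove structure instead. Their closest predecessor is due to Podkorytov [16]. He proved the pointed analogue of the first assertion of Theorem A for spaces which are finite complexes and whose homotopy groups are all finite $p$-groups. Such spaces are rationally trivial. We follow him in using Shipley's convergence theorem [19], and we borrow a determinant argument from his paper [15] on finite-dimensional algebras. The algebraic analogue fails without finiteness [2]. The arithmetic of § 4 is in the tradition of Sullivan [20] and Wilkerson [21].

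Theorem C is suggested by the fact that cochains on an iterated suspension are trivial as an $E_2$-algebra (compare [7]). The difficulty is to produce a zigzag of strict braided algebras. For this we construct a Yang–Baxter operator whose tensor powers are **free** modules over the braid groups. The construction adapts the stated skein modules of Lê [12]. Its use is inspired by the braided injections of Schlichtkrull and Solberg [18] and by the cochain model of Richter and Sagave [17].

Theorem A is proved in §§ 1–3, together with the existence of linear minimal models. Theorem B is proved in § 4, and § 5 applies both theorems to quasi-commutative algebras. The proof of Theorem C occupies §§ 6–8 and is independent of the rest.

## 1. Generalities on diagrams of cochains

**1.1.** Spaces are simplicial sets, and $C^*$ denotes unnormalized cochains. The ring $k$ is $\mathbf Z$ or $\mathbf Z/p^r$, and is often omitted from the notation. An **$\mathcal F$-module** is a covariant functor from finite sets, the empty set included, to $k$-modules.

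A map $S\to T$ induces $X^T\to X^S$, so $L(X)$ is a complex of $\mathcal F$-modules. A map $f:X\to Y$ induces a morphism $L(f):L(Y)\to L(X)$ of $D(\mathcal F;k)$, which depends only on its homotopy class. We have $L(X;\mathbf Z)\otimes^{L}\mathbf Z/p^r=L(X;\mathbf Z/p^r)$.

For $F\in D(\mathcal F;k)$, define two objects of $D(\mathcal F\times\mathcal F;k)$ by
$$(F\boxtimes F)(S,T)=F(S)\otimes^L F(T),\qquad F^\sqcup(S,T)=F(S\sqcup T).$$
The cross product is a morphism $\kappa_X:L(X)\boxtimes L(X)\to L(X)^\sqcup$. By the Künneth theorem it is invertible if $X$ is finite, or if $k=\mathbf Z/p^r$ and $X$ has finite mod $p$ Betti numbers.

**1.2. DEFINITION.** *A morphism $\Phi:L(Y)\to L(X)$ of $D(\mathcal F;k)$ is* **multiplicative** *if $\Phi_\emptyset$ is the identity of $k$ and*
$$\kappa_X\circ(\Phi\boxtimes\Phi)=\Phi^\sqcup\circ\kappa_Y\quad\text{in } D(\mathcal F\times\mathcal F;k).$$

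Each $L(f)$ is multiplicative.

**1.3.** Say that $Y$ has **finite $p$-type** if it is connected and has finite mod $p$ Betti numbers. Let $Y_s$ be the $s$-th Postnikov section of the $s$-th stage of its Bousfield–Kan $\mathbf F_p$-tower. We use the following facts [4, Ch. I, III, VI].

1. $Y_s$ is a connected Kan complex with finitely many nonzero homotopy groups, all of them finite $p$-groups.
2. $\operatorname{colim}_s H^*(Y_s;\mathbf F_p)=H^*(Y;\mathbf F_p)$. Hence $\operatorname{colim}_s L(Y_s)\to L(Y)$ is a quasi-isomorphism for $k=\mathbf Z/p^r$.
3. $Y^\wedge_p=\operatorname{holim}Y_s$. If $Y$ is nilpotent, $Y\to Y_p^\wedge$ is a mod $p$ homology equivalence.

For $K$ finite, the homotopy groups of $\operatorname{Map}(K,Y_s)$ are finite, so their higher derived limits vanish. Thus $[X,Y_s]=\lim_K[K,Y_s]$, where $K$ runs over the finite subcomplexes of $X$.

If $X$ has finite $p$-type, the set $[X,Y_s]$ is finite, because $Y_s$ is built from finitely many spaces $K(\mathbf Z/p,n)$ by principal fibrations. Then $[X,Y_p^\wedge]=\lim_s[X,Y_s]$ is a profinite set. For nilpotent $Y$, each of its points $f$ defines a morphism $L(f):L(Y)\cong L(Y_p^\wedge)\to L(X)$ with coefficients $\mathbf Z/p^r$.

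## 2. Description of morphisms by measures

In this section $k=\mathbf Z/p^r$.

**2.1.** Let $F$ be a complex of $\mathcal F$-modules. Extend it to infinite sets by taking the colimit over finite subsets. For a space $X$, let $F(X_\bullet)$ be the total complex of $q\mapsto F(X_q)$, formed with direct sums, where $F^j(X_q)$ has degree $j-q$.

This construction commutes with filtered colimits in $F$ and in $X$. Filtering by $q$ shows that it preserves quasi-isomorphisms in $F$.

**2.2. THEOREM** (Shipley [19, Theorem 6.1]; see [16, Theorems 0.5 and 3.1]). *Let $K$ be finite. Let $Z$ be a connected Kan complex whose homotopy groups are finite $p$-groups. The evaluation maps $\Delta^q\times\operatorname{Map}(K,Z)\to Z^{K_q}$ induce a quasi-isomorphism*
$$L(Z)(K_\bullet)\longrightarrow C^*(\operatorname{Map}(K,Z)).$$

The references state the transposed assertion over $\mathbf F_p$. To pass to the form above, take $Z$ minimal, so that it has finitely many simplices in each dimension, and dualize. The case of general $r$ follows from the five lemma.

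**2.3. PROPOSITION.** *Let $X$ and $Y$ have finite $p$-type.*

1. *The morphisms $L(f)$, for $f\in[X,Y_s]$, form a $k$-basis of $\operatorname{Hom}(L(Y_s),L(X))$.*
2. *$\operatorname{Hom}(L(Y),L(X))=\lim_s\operatorname{Hom}(L(Y_s),L(X))$.*
3. *The morphisms $(f^S\times g^T)^*$, for $f,g\in[X,Y_s]$, form a $k$-basis of $\operatorname{Hom}(L(Y_s)^\sqcup,L(X)^\sqcup)$ in $D(\mathcal F\times\mathcal F;k)$.*

*Proof.* For a set $A$, let $I_A$ be the $\mathcal F$-module which sends $S$ to the module of functions $A^S\to k$. Yoneda's lemma gives
$$\operatorname{Hom}(F,I_A)=\operatorname{Hom}_k(F(A),k).$$
Since $k$ is self-injective, $I_A$ is injective. The term of degree $q$ of $L(X)$ is $I_{X_q}$, so $L(X)$ is a bounded below complex of injectives. Therefore
$$\operatorname{Hom}_{D(\mathcal F;k)}(F,L(X))=\operatorname{Hom}_k\big(H^0(F(X_\bullet)),k\big).$$
With 1.3 and 2.1, this gives (2).

Take $F=L(Y_s)$ and apply 2.2 to the finite subcomplexes of $X$. This identifies $H^0(F(X_\bullet))$ with the module of functions on $[X,Y_s]$. The morphism $L(f)$ corresponds to the linear form which evaluates a $q$-cochain of $Y_s^{X_q}$ on the $q$-simplex $f_q:X_q\to(Y_s)_q$. Under 2.2 this is evaluation at $f$, which proves (1).

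The same computation over $\mathcal F\times\mathcal F$ identifies the module in (3) with the dual of $H^0$ of $L(Y_s)((X\sqcup X)_\bullet)$. This $H^0$ is the module of functions on $[X,Y_s]\times[X,Y_s]$. ∎

**2.4.** A morphism $\Phi:L(Y)\to L(X)$ is therefore the same thing as a $k$-valued **measure** $\mu=(\mu_s)$ on $[X,Y_p^\wedge]$. Explicitly, the restriction of $\Phi$ to $L(Y_s)$ is $\sum_f\mu_s(f)L(f)$.

Since $\mu_s$ is the direct image of $\mu_t$ for every $t\ge s$, it is supported on the image of $[X,Y_p^\wedge]$. Its total mass is $\Phi_\emptyset$. For nilpotent $Y$, the morphism $L(f)$ corresponds to the Dirac measure at $f$.

## 3. The $p$-adic homotopy type. Minimal models

In this section $X$ and $Y$ are nilpotent of finite $p$-type. The next two theorems together give Theorem A.

**3.1. THEOREM.** *If $L(Y;\mathbf F_p)$ and $L(X;\mathbf F_p)$ are isomorphic, then $X_p^\wedge\simeq Y_p^\wedge$, and conversely.*

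*Proof.* The converse follows from 1.3(3). Let $\Phi$ be an isomorphism and $\mu$ its measure. Let $E_n$ be the closed subset of $[X,Y_p^\wedge]$ consisting of the maps $f$ for which $f^*$ is injective on $H^{\le n}(Y;\mathbf F_p)$.

Suppose that $E_n$ is empty. Choose a basis $e_1,\dots,e_m$ of $H^{\le n}(Y;\mathbf F_p)$, and lift it to some $Y_s$. By the Künneth theorem, the class
$$e=\sum_{\sigma\in\mathfrak S_m}\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\times\dots\times e_{\sigma(m)}\in H^*(Y^m;\mathbf F_p)$$
is nonzero. By 2.4,
$$\Phi(e)=\sum_f\mu_s(f)\sum_\sigma\operatorname{sgn}(\sigma)\,f^*e_{\sigma(1)}\times\dots\times f^*e_{\sigma(m)}.$$
For $f$ in the support of $\mu_s$, the classes $f^*e_i$ are linearly dependent, so the inner alternating sum vanishes. Hence $\Phi(e)=0$, a contradiction.

The $E_n$ thus form a decreasing sequence of nonempty compact sets. A point $f$ of their intersection is injective on mod $p$ cohomology. Evaluating $\Phi$ on a one-point set shows that $X$ and $Y$ have the same mod $p$ Betti numbers. So $f$ is a mod $p$ equivalence, and it induces $X_p^\wedge\simeq Y_p^\wedge$. ∎

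**3.2. THEOREM.** *For $k=\mathbf Z/p^r$, the map $f\mapsto L(f)$ is a bijection from $[X,Y_p^\wedge]$ to the set of multiplicative morphisms $L(Y)\to L(X)$.*

*Proof.* Injectivity follows from 2.4. Let $\Phi$ be multiplicative, with measure $\mu$. Restrict the identity of 1.2 to $Y_s$ and cancel the isomorphism $\kappa_{Y_s}$. We get
$$\sum_{f,g}\mu_s(f)\mu_s(g)\,(f^S\times g^T)^*=\sum_f\mu_s(f)\,(f^S\times f^T)^*.$$
By 2.3(3), the $\mu_s(f)$ are orthogonal idempotents of $k$. Their sum is $1$ and $k$ is local, so each $\mu_s$ is a Dirac measure. Hence so is $\mu$. ∎

**3.3.** Suppose that $X$ has finitely many simplices in each dimension, and take $k=\mathbf F_p$. The direct summands of finite sums of modules $I_A$, with $A$ finite, form a Krull–Schmidt category, since their morphism spaces are finite. Call a complex in this category **minimal** if its differentials lie in the radical. This means that no component between indecomposable summands is invertible.

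By splitting off contractible two-term summands, one degree after another, we reduce $L(X)$ to a minimal complex $L_{\min}(X)$. A homotopy equivalence between minimal complexes is invertible modulo the radical, and is therefore an isomorphism. Theorem 3.1 now gives the following.

**3.4. COROLLARY.** *For nilpotent connected spaces with finitely many simplices in each dimension, $X_p^\wedge\simeq Y_p^\wedge$ if and only if the complexes $L_{\min}(X)$ and $L_{\min}(Y)$ are isomorphic.*

These are minimal models in the linear theory. We do not construct minimal quasi-commutative algebras.

## 4. The integral homotopy type

In this section $X$ and $Y$ are finite and nilpotent. We may assume that each has a single vertex. Write $\tilde C_*$ for reduced normalized integral chains.

**4.1.** A map $X\to Y_p^\wedge$ acts on cochains modulo every $p^r$. By transposition it induces an element of
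$$\lim_r\ \operatorname{Hom}_{D(\mathbf Z)}(\tilde C_*X,\tilde C_*Y\otimes\mathbf Z/p^r)=\operatorname{Hom}_{D(\mathbf Z)}(\tilde C_*X,\tilde C_*Y\otimes\mathbf Z_p).$$

**4.2. PROPOSITION.** *Let $\psi:\tilde C_*X\to\tilde C_*Y$ be a chain homotopy equivalence. Suppose that for every prime $p$ some map $f_p:X\to Y_p^\wedge$ induces $\psi\otimes\mathbf Z_p$. Then $\psi$ is induced by a homotopy equivalence $X\to Y$.*

*Proof.* **a) Reduction to an isomorphism.** The mapping cylinder of $\psi$ is the direct sum of $\tilde C_*X$ and of finitely many complexes $\mathbf Z\xrightarrow{=}\mathbf Z$ in positive degrees. The same holds with $\tilde C_*Y$. After wedging $X$ and $Y$ with contractible complexes $\Delta^n/\Lambda^n_0$, where $n\ge2$, we may assume that $\psi$ is an isomorphism.

Let $G$ and $G'$ be the Kan loop groups of $X$ and $Y$. They are free and finitely generated in each dimension. We regard $\psi$ as an isomorphism $G_{ab}\to G'_{ab}$.

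**b) A nilpotent quotient.** Let $\Gamma_c$ denote the lower central series. Since $Y$ is nilpotent, the maps $Y\to\overline W(G'/\Gamma_c)$ induce pro-isomorphisms on all homotopy groups [4, III.6, IV.4–5]. So the homotopy groups of their fibres are pro-trivial.

Since $X$ has finite dimension, obstruction theory provides an integer $c$ with the following property. Put $N=G'/\Gamma_c$. For every map $X\to\overline WN$, the composite $X\to\overline WG'_{ab}$ factors up to homotopy through the Hurewicz map $Y\to\overline WG'_{ab}$.

It is therefore enough to lift $\psi$ to a homomorphism $G\to N$. This yields a map $X\to Y$ inducing $\psi$, and a homology equivalence between nilpotent spaces is a homotopy equivalence [5].

**c) Local lifts.** Let $N_p$ be the dimensionwise pro-$p$ completion of $N$. The space $\overline WN_p$ is a finite tower of principal fibrations whose fibres are simplicial finitely generated $\mathbf Z_p$-modules. It is thus local for mod $p$ homology, and $Y\to\overline WN_p$ extends over $Y_p^\wedge$.

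Composing with $f_p$, we obtain a homomorphism $h_p:G\to N_p$ whose projection to $G'_{ab}\otimes\mathbf Z_p$ is homotopic to $\psi$. The group $G$ is cofibrant, and the surjection $N_p\to G'_{ab}\otimes\mathbf Z_p$ is a fibration. So we may arrange that $h_p$ lifts $\psi$ exactly.

**d) A global lift.** Each $N_q$ is a finitely generated torsion-free nilpotent group. In Mal'cev coordinates it is a set $\mathbf Z^{m_q}$, and the group operations and simplicial operators are given by rational polynomials. The same polynomials define $N_p$ on coordinates in $\mathbf Z_p$. They also define a simplicial group $N(\mathbb K)$ for every field $\mathbb K$ of characteristic $0$.

A homomorphism out of $G$ is given by the images of finitely many generators, subject to finitely many face relations. Hence the lifts $G\to N(\mathbb K)$ of $\psi$ are the $\mathbb K$-points of a closed subvariety $T$ of some affine space $\mathbf A^m_{\mathbf Q}$. We need a point of $T$ in $\mathbf Z^m$, and we have a point $h_p$ in $\mathbf Z_p^m$ for every $p$.

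By the Mal'cev correspondence, a point of $T(\mathbb K)$ is a morphism between the simplicial Lie algebras of $G/\Gamma_c$ and of $N$ over $\mathbb K$, inducing $\psi$ on abelianizations. In each dimension these are free nilpotent Lie algebras of the same rank and class, so the morphism is invertible.

Thus $T$, which is nonempty, is a torsor under the group of those automorphisms of the Lie algebra of $N$ which are the identity on the abelianization. Such an automorphism is determined in dimensions at most $\dim Y$, so this is a linear algebraic group, and it is unipotent. In characteristic $0$, a torsor under a unipotent group is trivial, and is isomorphic to an affine space.

By the Chinese remainder theorem, $T(\mathbf Q)$ is then dense in the space of points of $T$ over the finite adeles. The points with coordinates in $\prod_p\mathbf Z_p$ form an open subset, which contains $(h_p)$. A rational point of this subset lies in $\mathbf Z^m$. ∎

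**4.3. THEOREM.** *A multiplicative isomorphism $\Phi:L(Y;\mathbf Z)\to L(X;\mathbf Z)$ agrees, on a one-point set, with the morphism induced by a homotopy equivalence $X\to Y$.*

*Proof.* By 3.2, the reduction of $\Phi$ modulo $p^r$ is $L(f_{p,r})$ for a unique $f_{p,r}\in[X,Y_p^\wedge]$. Reducing further modulo $p$ shows that $f_{p,r}=f_p$ does not depend on $r$.

On a one-point set, $\Phi$ is the sum of the identity of $\mathbf Z$ and the transpose of a chain equivalence $\psi:\tilde C_*X\to\tilde C_*Y$. Each $f_p$ induces $\psi\otimes\mathbf Z_p$, so 4.2 applies. ∎

**4.4. THEOREM.** *Suppose that $X$ and $Y$ have torsion-free homology. Let $\varphi:H^*(Y)\to H^*(X)$ be a graded isomorphism. If a morphism $\Phi$ of $D(\mathcal F;\mathbf Z)$ induces $\varphi^{\otimes S}:H^*(Y^S)\to H^*(X^S)$ for all $S$, then $\varphi$ is induced by a homotopy equivalence.*

*Proof.* Fix $p$. The measures of the reductions of $\Phi$ modulo the $p^r$ are compatible. They define a $\mathbf Z_p$-valued measure $\mu$ on $E=[X,Y_p^\wedge]$. The action on cohomology is a continuous map
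$$\rho:E\to\operatorname{Hom}(H^*Y,H^*X)\otimes\mathbf Z_p\cong\mathbf Z_p^d,$$
and 2.4 gives $\int\rho(f)^{\otimes n}d\mu(f)=\varphi^{\otimes n}$ for all $n\ge0$. Taking matrix coefficients, we find
$$\int g\circ\rho\;d\mu=g(\varphi)$$
for every polynomial $g$ on $\mathbf Z_p^d$ with coefficients in $\mathbf Q_p$. By Mahler's density theorem, this holds for every continuous function $g$.

If $\varphi$ were not in the compact set $\rho(E)$, the characteristic function of a small ball around $\varphi$ would give $0=1$. So some $f_p$ induces $\varphi\otimes\mathbf Z_p$. Since the homology is free, chain maps are determined up to homotopy by their effect on cohomology. Now apply 4.2. ∎

The converses of 4.3 and 4.4 are clear, so Theorem B is proved.

**4.5. Example.** The element $\alpha_1\in\pi_7^s$ at the prime $5$ lies in the image of $J$. So there is a vector bundle $\xi$ over $S^8$, of rank $n\ge10$, whose Thom class is not annihilated by the reduced power $P^1$ modulo $5$.

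Let $X_1\to S^8$ be the fibrewise smash product of the sphere bundle $S^\xi$ with the Moore space $S^1\cup_5e^2$. Let $X_2$ be its pullback along a map of degree $2$. Both spaces are simply connected finite complexes, with sections over $S^8$.

Let $x$ generate $H^8(X_i;\mathbf Z)=\mathbf Z$, and let $y$ generate $H^{n+1}(X_i;\mathbf F_5)=\mathbf F_5$. Then $P^1y=\lambda_i\,xy$, with $xy\neq0$, $\lambda_1\ne0$ and $\lambda_2=2\lambda_1$. The scalar $\lambda_i$ is a homotopy invariant up to sign, so $X_1\not\simeq X_2$.

The sections split $L(X_i;\mathbf Z)$ as the sum of $L(S^8;\mathbf Z)$ and the relative diagram $S\mapsto C^*(X_i^S,(S^8)^S)$. The cohomology groups of the latter are finite $5$-groups. The map $X_2\to X_1$ preserves the sections, and it is a $5$-local equivalence on total spaces and on bases. It therefore induces a quasi-isomorphism of the relative diagrams. Hence $L(X_1;\mathbf Z)\cong L(X_2;\mathbf Z)$.

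## 5. Application to quasi-commutative algebras

**5.1.** For a quasi-commutative algebra $A$, the reduced tensor powers $S\mapsto A^{\overline\otimes S}$ form a complex of $\mathcal F$-modules [9, 1.1]. Suppose that $A$ and the quotients $A^{\otimes n}/A^{\overline\otimes n}$ are flat, as they are for $A=\mathcal D^*(X)$ [9, 6.1].

Quasi-isomorphisms between such algebras induce quasi-isomorphisms of these complexes. They commute with the inclusions
$$A^{\overline\otimes(S\sqcup T)}\subset A^{\overline\otimes S}\otimes A^{\overline\otimes T},$$
which are quasi-isomorphisms.

For $A=\mathcal D^*(X)$, the cup product $A^{\overline\otimes S}\to\mathcal D^*(X^S)$ is natural in $S$. Under the finiteness hypotheses of 1.1 it is a quasi-isomorphism [9, 2.1, 4.14, 4.15]. The algebras $\mathcal D^*$ and $C^*$ are naturally quasi-isomorphic [9, 3.13]. So the diagram is $L(X)$, and the inverse of the inclusion above is $\kappa_X$. Theorems A and B now give the following.

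**5.2. COROLLARY.** *Suppose that $\mathcal D^*(X)$ and $\mathcal D^*(Y)$ are connected by quasi-isomorphisms of quasi-commutative algebras as in 5.1. If $k=\mathbf F_p$ and the spaces are nilpotent of finite $p$-type, then $X_p^\wedge\simeq Y_p^\wedge$. If $k=\mathbf Z$ and the spaces are finite, connected and nilpotent, then $X\simeq Y$.*

This is the proof without $E_\infty$-algebras asked for in [9, 7.20]. Note that Mandell's integral theorem also covers infinite complexes of finite type, which Theorem B does not.

## 6. A Yang–Baxter operator with free braid group actions

From now on the ground ring is $\mathbf Z$, and complexes are graded cohomologically.

**6.1.** Let $\mathcal E$ be the category whose objects are the finite subsets $Q$ of the open upper half-plane. A morphism $Q\to Q'$ is a subset $Q_0\subset Q$ together with a braid from $Q_0$ to $Q'$. We write $n$ for a standard set of $n$ points.

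Under juxtaposition, $\mathcal E$ is the free braided monoidal category on an object $1$ with a morphism $\varepsilon:1\to0$. It is opposite to the category of braided injections of [18]. The object $0$ is terminal, and the group $\operatorname{Aut}(n)=B_n$ acts freely on every set $\mathcal E(l,n)$.

We shall use **cabling** several times. If $j_1,\dots,j_n$ are positive integers, the stabilizer of this sequence in $B_n$ embeds in $B_{j_1+\dots+j_n}$. Indeed, deleting all but one strand of each cable recovers the original braid.

Monoidal functors are strong monoidal, but are **not** required to respect braidings.

**6.2. THEOREM.** *There is a monoidal functor $M$ from $\mathcal E$ to abelian groups such that $M(n)$ is a free $\mathbf Z[B_n]$-module for every $n$, and $M(\varepsilon):M(1)\to\mathbf Z$ is surjective.*

**6.3.** A **diagram** on $Q$ is a finite family of disjoint embedded arcs in the upper half-plane, with ends on the boundary line, whose union contains $Q$. Each end carries a **state** in $\{0,1\}$ and a **level** in $\mathbf Z$. The levels obey one rule: the right end of an arc has level one more than its left end. Diagrams are considered up to ambient isotopy fixing $Q$, and ends may slide along the line.

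Call two consecutive ends **joinable** if their levels, from left to right, are $a+1$ and $a$. By the rule, they belong to different arcs. These two arcs are either side by side or nested. The levels of their four ends, with the joinable pair in brackets, read
$$a,\,[a+1,a],\,a+1\qquad\text{or}\qquad a-1,\,a,\,[a+1,a]\qquad\text{or}\qquad[a+1,a],\,a+1,\,a+2 .$$
In each case, joining the pair just above the line gives one arc which obeys the rule. In particular, closed curves never appear.

Conversely, pull an interior point of an arc down to the line, avoiding the rest of the diagram, and cut the arc there. The same three cases show that the rule gives the two new ends unique levels, and that these ends are joinable.

Let $M(Q)$ be the free abelian group on diagrams, modulo two relations.

**(a)** An arc which misses $Q$ and whose ends are consecutive may be erased, at the cost of a factor $\delta_{st}$, where $s,t$ are its states. We call such an arc **trivial**.

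**(b)** For a joinable pair, the sum of the two diagrams with states $(0,0)$ and $(1,1)$ on that pair equals the joined diagram.

A diagram on $Q$ is also a diagram on every subset of $Q$, and braids act by isotopy extension. So $M$ is a functor on $\mathcal E$.

**6.4. LEMMA.** *Call a joinable pair of levels $(a+1,a)$ forbidden if both its states equal $a \bmod 2$. The diagrams with no trivial arc and no forbidden pair form a basis of $M(Q)$.*

*Proof.* Use (a) to erase trivial arcs. Use (b) to replace a diagram having a forbidden pair by the joined diagram minus the diagram with both states of the pair changed.

This rewriting terminates. Compare diagrams first by their number of ends. Then compare their sequences of states lexicographically from the left, declaring $a\bmod2$ to be the larger state at level $a+1$. Each step produces smaller diagrams.

By the diamond lemma [3], it remains to check that two rewritings of one diagram can be reconciled. Rewritings which involve disjoint sets of ends commute. Two forbidden pairs cannot share an end, since its state would be both $a+1$ and $a$ modulo $2$.

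The only other overlap is that of a trivial arc with a forbidden pair. Let $s$ be the common state of the pair, and let $t$ be the state of the other end of the trivial arc. Write $[u]$ for the diagram with the trivial arc erased and with state $u$ on the remaining end of the pair. Rewriting by (a) gives $\delta_{ts}[s]$. Rewriting by (b) and then (a) gives $[t]-\delta_{t,1-s}[1-s]$. These are equal. ∎

**6.5. LEMMA.** *If a vertical ray $c$ has $Q_1$ on its left and $Q_2$ on its right, juxtaposition is an isomorphism $M(Q_1)\otimes M(Q_2)\to M(Q_1\sqcup Q_2)$.*

*Proof.* Take a diagram transverse to $c$. Pull its crossing points down along $c$, lowest first, and cut them as in 6.3. Each crossing gives a left end and a right end, whose levels are $a+1$ and $a$ for some $a$. These levels are uniquely determined by propagating the rule along the pieces of each arc.

Give the two ends of each crossing the same state, and sum over all choices of states. This defines an element of $M(Q_1)\otimes M(Q_2)$. We check that it is invariant under isotopy. A generic isotopy meets two kinds of events.

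First, two consecutive crossings may appear or disappear. On one side they bound a trivial arc, so (a) forces their states to agree. The levels of that arc are increasing, so the two corresponding ends on the other side, which come in the opposite order, are joinable. Summing over their common state and applying (b) gives the cut diagram without the two crossings. The other levels agree by uniqueness.

Second, an end may pass through the foot of $c$. This creates a trivial arc on one side. By (a), the new end on the other side has the state of the old end, and it also has its level.

Relations (a) and (b) can be moved away from $c$ by an isotopy, so cutting respects them. Cutting a juxtaposed diagram returns its two factors. Juxtaposing a cut diagram returns the original one, by (b). ∎

**6.6.** *Proof of Theorem 6.2.* A nonempty diagram on the empty set has an innermost arc, which is trivial. So $M(0)=\mathbf Z$ by 6.4, and $M$ is monoidal by 6.5. A single arc through the point of $1$, with equal states, is sent by $M(\varepsilon)$ to $1\in\mathbf Z$.

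The group $B_n$ is the mapping class group of the half-plane with $n$ marked points, and it permutes the basis of 6.4. Suppose that a mapping class fixes a diagram up to isotopy. Represent it by a homeomorphism which preserves the diagram. It preserves the order of the ends, and hence each arc with its orientation. It therefore fixes the marked points, all of which lie on arcs, and it can be made the identity on the arcs and on the line.

The complementary regions are discs without marked points. By the Alexander trick, the mapping class is trivial. So the action on the basis is free. ∎

**6.7. COROLLARY.** *There is a monoidal functor $n\mapsto P^{\otimes n}$ from $\mathcal E$ to complexes such that $P^{\otimes n}$ is a complex of free $\mathbf Z[B_n]$-modules, and $\varepsilon:P\to\mathbf Z$ is a surjective chain homotopy equivalence.*

*Proof.* Complexes of formal sums of objects of $\mathcal E$ form a braided category. Consider the complex $\cdots\to3\to2\to1$, with $1$ in degree $0$, whose differential is the alternating sum of the maps forgetting one point. It maps to the unit by $\varepsilon$, so it defines a braided functor out of $\mathcal E$. Compose this functor with $M$.

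We obtain $P=(\cdots\to M(1)^{\otimes2}\to M(1))$. If $\varepsilon(e)=1$, then $e\otimes-$ contracts the augmented complex. The graded module $P^{\otimes n}$ is the sum of the $M(j_1+\dots+j_n)$ over all sequences of positive integers. It is free over $\mathbf Z[B_n]$ by 6.2 and cabling. ∎

## 7. Construction of a square-zero model

**7.1.** Following [9, 8.2], a **braided algebra** is a differential graded algebra $A$, with product $\mu$, together with a chain automorphism $R$ of $A\otimes A$ which satisfies the Yang–Baxter equation and
$$\mu_{23}R_{12}R_{23}=R\mu_{12},\qquad\mu_{12}R_{23}R_{12}=R\mu_{23},\qquad\mu R=\mu .$$
We allow algebras without unit. When there is a unit, $R$ is required to be the flip on $1\otimes A$ and on $A\otimes1$. Morphisms commute with $\mu$ and $R$.

Two torsion-free braided algebras are **equivalent** if they are connected by quasi-isomorphisms of torsion-free braided algebras. Equivalence is preserved by tensor products, formed with the graded flip between different factors, and by adjoining a unit.

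A map $\varepsilon:A\to\mathbf Z$ is **transparent** if $(\varepsilon\otimes1)R=1\otimes\varepsilon$ and $(1\otimes\varepsilon)R=\varepsilon\otimes1$. An **interval** is a torsion-free unital braided algebra $I$, with $\mathbf Z\to I$ a quasi-isomorphism, and with two transparent augmentations $\varepsilon_0,\varepsilon_1$ such that $(\varepsilon_0,\varepsilon_1):I\to\mathbf Z^2$ is surjective. The kernel $J(I)$ of this map is a braided algebra, quasi-isomorphic as a complex to $\mathbf Z[-1]$.

Our goal is the following statement, in which $\mathbf Z[-3]$ has the zero product and the graded flip.

**7.2. THEOREM.** *For every interval $I$, the braided algebra $J(I)^{\otimes3}$ is equivalent to $\mathbf Z[-3]$.*

**7.3.** For $c=1$ or $3$, let $\mathcal C_c$ be the category of complexes of presheaves of abelian groups on $\mathcal E^c$. Day convolution makes it a braided monoidal category. The linearized representable presheaves $[m]$, for $m=(m_1,\dots,m_c)$, satisfy $[m]\otimes[m']=[m+m']$.

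Left Kan extension gives two colimit-preserving monoidal functors $U$ and $u$ from $\mathcal C_c$ to complexes, with
$$U[m]=P^{\otimes m_1}\otimes\dots\otimes P^{\otimes m_c},\qquad u[m]=\mathbf Z .$$
The map $\varepsilon$ gives a monoidal transformation $U\to u$. The functor $U$ sends commutative algebras of $\mathcal C_c$ to braided algebras, and morphisms to the unit to transparent maps. The functor $u$ sends the braiding to the graded flip.

A **cell complex** is an object with an exhaustive well-ordered filtration whose successive quotients are sums of shifted representables, called its cells. On cell complexes, $U\to u$ is a quasi-isomorphism.

Every object $E$ has a resolution $E'\to E$ by a cell complex. We put $\Lambda E=UE'$; this is the left derived functor of $U$. We say that $E$ is **good** if $\Lambda E\to UE$ is a quasi-isomorphism. An object is good if it has an exhaustive well-ordered filtration, split as a graded presheaf, with good successive quotients. A **$\Lambda$-equivalence** is a map inverted by $\Lambda$.

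A cell complex is **positive** if all its cells have $m_1\ge1$. Every $E$ receives a $\Lambda$-equivalence from a positive cell complex, namely
$$[1,0,\dots,0]\otimes E'\xrightarrow{\ \varepsilon\otimes1\ }E'\longrightarrow E.\tag{$*$}$$

For a complex $C$ of abelian groups, write $C\ge a$ if $H^i(C\otimes^LG)=0$ for all $i<a$ and all abelian groups $G$. This condition is stable under extensions and filtered colimits, and the bounds add under derived tensor products.

Put $\operatorname{Sym}^nW=(W^{\otimes n})_{B_n}$. Then $\operatorname{Sym}^+W=\bigoplus_{n\ge1}\operatorname{Sym}^nW$ is the free commutative algebra without unit on $W$.

**7.4. LEMMA.** *Let $W$ be a positive cell complex and let $n\ge1$. Then $\operatorname{Sym}^nW$ is good, and $U\operatorname{Sym}^nW$ is a complex of free abelian groups. If $UW$ is acyclic, so is $U\operatorname{Sym}^nW$. If $UW\ge a$, then $U\operatorname{Sym}^nW\ge na-n+1$.*

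*Proof.* As a graded object, $W^{\otimes n}$ is a sum of representables indexed by $n$-tuples of cells. The stabilizer of a tuple acts on the corresponding $[m]$ by cabling, up to sign. By positivity, it embeds in the factor $B_{m_1}$. That group acts freely on the sets $\mathcal E^c(l,m)$, and $U[m]$ is free over it by 6.7. Hence the values of $W^{\otimes n}$, and the complex $U(W^{\otimes n})$, are complexes of free $\mathbf Z[B_n]$-modules.

The trivial $B_n$-module $\mathbf Z$ has a finitely generated free resolution $F$ of length $n-1$ [6]. By freeness, the map
$$F\otimes_{B_n}W^{\otimes n}\longrightarrow\operatorname{Sym}^nW$$
is a quasi-isomorphism, and it remains one after applying $U$. Its source is a cell complex, so $\operatorname{Sym}^nW$ is good.

Finally, $F\otimes_{B_n}(UW)^{\otimes n}$ has a finite filtration whose quotients are sums of copies of $(UW)^{\otimes n}[i]$, with $0\le i\le n-1$. This proves the last two assertions. ∎

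**7.5. PROPOSITION.** *Let $A$ be a commutative algebra without unit in $\mathcal C_3$, with $\Lambda A\simeq\mathbf Z[-3]$. There is a $\Lambda$-equivalence of commutative algebras $N\to A$, with $N$ good and $UN$ torsion-free, and a quasi-isomorphism of braided algebras $UN\to\mathbf Z[-3]$.*

*Proof.* **a) Construction of $N$.** We construct algebra maps $g_s:N_s\to A$, starting with $N_{-1}=0$. Given $g_s$, choose a $\Lambda$-equivalence
$$W_{s+1}\to\operatorname{Cone}(g_s)=A\oplus N_s[1]$$
from a positive cell complex. As a graded algebra, put $N_{s+1}=\operatorname{Sym}^+(W_0\oplus\dots\oplus W_{s+1})$. Add the component $W_{s+1}\to N_s[1]$ to the differential of the new generators, and use the component $W_{s+1}\to A$ to define $g_{s+1}$ on them.

By construction, the subcomplex $N_s\oplus W_{s+1}$ of $N_{s+1}$ maps to $A$ by a $\Lambda$-equivalence. The algebra $N=\bigcup N_s$ is also the union of these subcomplexes. So $N\to A$ is a $\Lambda$-equivalence.

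**b) A filtration.** Grade $N$ by the sequence $(n_0,n_1,\dots)$ which counts the factors from each $W_t$. Order these sequences by comparing them at the last index where they differ. This is a well-ordering.

The added part of the differential replaces a factor from $W_t$ by factors from earlier $W$'s, so it strictly lowers the sequence. Thus any subquotient of $N$ spanned by a set of such sequences is filtered by direct summands of the complexes $\operatorname{Sym}^n(\bigoplus W_t)$, where $n=\sum n_t$. By 7.4, it is good, and its image under $U$ is torsion-free.

Suppose that this subquotient involves only sequences with $n\ge2$, and only generators with $UW_t\ge3$. Then 7.4 shows that its image under $U$ is $\ge5$, since $2n+1\ge5$.

**c) The bound $UW_t\ge3$.** It holds for $t=0$, because $UW_0\simeq\Lambda A$. Assume it for $t\le s$. The quotient $E=N_s/(N_{s-1}\oplus W_s)$ involves only sequences with $n\ge2$, so $\Lambda E\ge5$. Since $N_{s-1}\oplus W_s\to A$ is a $\Lambda$-equivalence,
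$$UW_{s+1}\simeq\Lambda\operatorname{Cone}(g_s)\simeq(\Lambda E)[1]\ge4 .$$
This completes the induction.

**d) The indecomposables.** Let $N^{\ge2}$ be the ideal spanned by the sequences with $n\ge2$. The quotient $Q=N/N^{\ge2}$ is a cell complex with zero product. By (b) and (c), $UN^{\ge2}\ge5$. So the composite
$$UN\to UQ\to uQ$$
is an isomorphism on $H^3$, and $H^3(UN)=\mathbf Z$. It is a morphism of braided algebras, where $uQ$ has the zero product and the graded flip.

Since $uQ$ is a complex of free abelian groups, there is a chain map $uQ\to\mathbf Z[-3]$ which is an isomorphism on $H^3$. Any chain map respects zero products and flips. The composite $UN\to\mathbf Z[-3]$ is the required quasi-isomorphism. ∎

**7.6.** *Proof of Theorem 7.2.* Let $I$ and $I'$ be two intervals. Then $I\otimes I'$ is an interval, with augmentations $\varepsilon_i\otimes\varepsilon_i$. The inclusions give quasi-isomorphisms of braided algebras
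$$J(I)\to J(I\otimes I')\leftarrow J(I').$$
It is therefore enough to treat one interval, which we now construct.

In $\mathcal C_1$, let $W=[1]x\oplus[1]dx$ be the acyclic complex with $x$ in degree $0$. Let $\eta:\operatorname{Sym}^+W\to[0]$ be the algebra map which is $\varepsilon$ on $[1]x$ and zero on $[1]dx$. Put
$$I'=\mathbf Z\oplus U\operatorname{Sym}^+W.$$
On the second summand, let $\varepsilon_0=0$ and $\varepsilon_1=U\eta$. By 7.4 and 6.7, $I'$ is an interval.

Let $\mathbf J=\ker\eta$. We claim that $\Lambda\mathbf J\to U\mathbf J\to J(I')$ is a quasi-isomorphism. The cokernel of $\eta$ is a presheaf $E$ which vanishes except on the object $0$. For this $E$, the $\Lambda$-equivalence $(*)$ is the zero map, since its source vanishes on $0$. Hence $\Lambda E=0$.

It follows that $\mathbf J$ is $\Lambda$-equivalent to the homotopy fibre of $\eta$. This fibre is good. Its image under $U$ is the homotopy fibre of the surjection $U\eta$, which is quasi-isomorphic to the kernel $J(I')$. The claim follows.

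Now let $A\in\mathcal C_3$ be the external tensor product of three copies of $\mathbf J$. It is a commutative algebra. The values of $\mathbf J$ are torsion-free, so $\Lambda A=(\Lambda\mathbf J)^{\otimes3}$. Thus $\Lambda A\to UA\to J(I')^{\otimes3}$ is a quasi-isomorphism, and $\Lambda A\simeq\mathbf Z[-3]$. Proposition 7.5 gives quasi-isomorphisms of braided algebras
$$J(I')^{\otimes3}\longleftarrow UN\longrightarrow\mathbf Z[-3].\qquad∎$$

## 8. The braiding of $\mathcal D^*(X)$ and the homotopy type

**8.1.** We recall Karoubi's algebra $I$ [9, 8.3.4.2]. Its degree $0$ part consists of the functions $\mathbf Z\to\mathbf Z$ which are constant near $-\infty$ and near $+\infty$. Its degree $1$ part consists of the finitely supported functions. With $\bar f(x)=f(x+1)$, one has $df=\bar f-f$ and $\omega f=\bar f\omega$.

Write $\omega^\flat$ for a form $\omega$ regarded as an element of degree $0$. The braiding is
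$$R(f\otimes g)=g\otimes f,\qquad R(\omega\otimes g)=\bar g\otimes\omega,$$
$$R(f\otimes\omega)=\omega\otimes f-\omega^\flat\otimes df,\qquad R(\omega\otimes\omega')=-\bar\omega'\otimes\omega .$$
These formulas show that the limits $\varepsilon_0$ at $-\infty$ and $\varepsilon_1$ at $+\infty$ are transparent. So $I$ is an interval. Put $I_i=\ker\varepsilon_i$ and $J=J(I)$. The complexes $I_0$ and $I_1$ are acyclic. Fix $\theta\in I^0$ with $\varepsilon_0\theta=1$ and $\varepsilon_1\theta=0$.

Let $K$ be a finite nonempty simplicial complex with vertex set $V$. The algebra $\mathcal D^*(K)$ is the limit, over the simplices $\sigma$ of $K$, of the algebras $I^{\otimes\sigma}/I_1^{\otimes\sigma}$. The face maps are given by $\varepsilon_0$ [9, 2.8, 5.1]. The decompositions $I=\mathbf Z\theta\oplus I_0$ and $I_1=\mathbf Z\theta\oplus J$ give
$$\mathcal D^*(K)=I^{\otimes V}\Big/\Big(I_1^{\otimes V}+\sum_{\tau\notin K}I_0^{\otimes\tau}\otimes I^{\otimes(V\setminus\tau)}\Big)\ \cong\ \bigoplus_{\tau\in K}I_0^{\otimes\tau}/J^{\otimes\tau}.\tag{$**$}$$
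Here $\tau$ runs over nonempty subsets of $V$, and the last isomorphism is one of graded groups. The summands on the right are the successive quotients of the skeletal filtration.

The braiding of [9, 8.4–8.6] is the one induced from $I^{\otimes V}$, with one variable for each vertex. We write $\tilde{\mathcal D}(K)$ for the kernel of restriction to a base vertex. Adjoining a unit to it recovers $\mathcal D^*(K)$.

**8.2. LEMMA.** *Let $\Sigma K$ be the join of $K$ with two points $a$ and $b$. The formula $z\otimes j\mapsto z\otimes j\otimes1$ defines a quasi-isomorphism of braided algebras $\tilde{\mathcal D}(K)\otimes J\to\tilde{\mathcal D}(\Sigma K)$.*

*Proof.* Since $\{a,b\}$ is not a simplex, $z\otimes j\otimes1$ and $z\otimes j\otimes\theta$ have the same class. This class vanishes when $z\in I_1^{\otimes V}$, and also when $z$ lies in the ideal attached to some $\tau\notin K$. So the formula defines a morphism of braided algebras on all of $\mathcal D^*(K)\otimes J$.

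Its image lies in the kernel $D'$ of restriction to the cone $K*b$. As this cone is contractible, $D'\to\tilde{\mathcal D}(\Sigma K)$ is a quasi-isomorphism.

By $(**)$, the map $\mathcal D^*(K)\otimes J\to D'$ is injective. Its cokernel is filtered by the complexes $I_0^{\otimes\tau}$, for $\tau\in K$ or $\tau=\emptyset$. These are acyclic unless $\tau$ is empty. So the cohomology of the cokernel is $\mathbf Z$, generated by $1\otimes(1-\theta)\otimes1$.

The connecting map sends this class to $-1\otimes d\theta$. This generates the cohomology of the summand $1\otimes J$ in
$$\mathcal D^*(K)\otimes J=(1\otimes J)\oplus(\tilde{\mathcal D}(K)\otimes J).$$
The other summand therefore maps quasi-isomorphically to $D'$. ∎

**8.3. LEMMA.** *There is a quasi-isomorphism of complexes from $\tilde{\mathcal D}(K)$ to a complex $\tilde C$ of free abelian groups which carries $R$ to the graded flip.*

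*Proof.* Let $C=(\mathbf Z^2\to\mathbf Z)$ be the cellular cochain complex of the unit interval. Define a chain map $\int:I\to C$ by
$$\textstyle\int f=(\varepsilon_0f,\varepsilon_1f),\qquad\int\omega=\sum_x\omega(x).$$
It is invariant under translation and kills every $\omega^\flat$. By the formulas of 8.1, $\int\otimes\int$ carries $R$ to the graded flip.

Replace $I$ by $C$ in $(**)$, and let $\tilde C$ be the reduced part of the resulting complex. The map $\int$ restricts to quasi-isomorphisms on $I_0$ and on $J$. It therefore induces a quasi-isomorphism on each quotient of the skeletal filtration. ∎

**8.4.** *Proof of Theorem C.* Apply 8.2 three times, then 7.2, then 8.3. This gives equivalences of braided algebras
$$\tilde{\mathcal D}(\Sigma^3K)\ \longleftarrow\ \tilde{\mathcal D}(K)\otimes J^{\otimes3}\ \sim\ \tilde{\mathcal D}(K)\otimes\mathbf Z[-3]\ \longrightarrow\ \tilde C[-3].$$
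The last two algebras have zero product, and the last one has the graded flip as its braiding. Adjoining units proves the first assertion.

Complexes of free abelian groups with isomorphic cohomology are quasi-isomorphic. Hence the equivalence class of $\mathcal D^*(\Sigma^3K)$ depends only on the graded group $H^*(K;\mathbf Z)$.

Take for $K$ triangulations of $\mathbf{CP}^2$ and of $S^2\vee S^4$. The braided algebras of $\Sigma^3\mathbf{CP}^2$ and of $S^5\vee S^7$ are then equivalent. These simply connected finite complexes are not homotopy equivalent, since $Sq^2$ is nonzero on the first and zero on the second. ∎

**8.5. Remarks.** All the algebras in the zigzag are torsion-free, so Theorem C remains true after extension of scalars to any ring. In particular, a procedure which reads Steenrod operations from the braiding, as in [11], cannot be invariant under all quasi-isomorphisms of braided algebras.

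The proof depends on allowing $R^2\ne1$. For a unital braided algebra with $R^2=1$, the powers $A^{\otimes S}$ form a complex of $\mathcal F$-modules, which is the structure used in Theorems A and B. We do not know whether the diagram $L(X;\mathbf Z)$ can always be realized in this way by an involutive braiding.
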